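\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\kk}{\mathbf k}
\newcommand{\av}{\mathbf a}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\title{A Short Proof of an Upper Bound for Multicolour Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that the $r$-colour Ramsey number satisfies
\[
 R_r(k)\le r^{rk}\exp\!\left(-c\frac{k}{\log^2(2r)}\right)
\]
for all $r,k\ge2$, where $c>0$ is absolute. This inequality is due to Yang and
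Mao, and it contains an earlier theorem of Jo. An explicit polynomial replaces
the analytic part of their proofs, and one extremal choice of a vertex set
replaces regularisation and recursion. The argument also works near the
diagonal.
\end{abstract}

\section{Introduction}

The Ramsey number $R_r(k)$ is the smallest number of vertices that forces a
monochromatic $K_k$ in a complete graph whose edges are coloured with $r$
colours. Erd\H{o}s and Szekeres \cite{ES} showed that $R_r(k)\le r^{rk}$. The
base of this exponential was lowered for $r=2$ by Campos, Griffiths, Morris and
Sahasrabudhe \cite{CGMS}, and for each fixed $r$ by Balister, Bollob\'as,
Campos, Griffiths, Hurley, Morris, Sahasrabudhe and Tiba \cite{BBCGHMST}, who
gained $\Omega(k/r^{12})$ in the exponent for large $k$.

The gain was raised to order $k/(r^9\log^6(2r))$ by Narang and Tang \cite{NT},
and to order $k/(r^2\log^4(2r))$ by Yang and Mao in an early version of
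\cite{YM}. Jo \cite[Theorem~1.1]{Jo} then proved that
\begin{equation}\label{eq:Jo}
 R_r(k)\le r^{rk}\exp\!\left(-c\frac{k}{r\log^2(2r)}\right)
 \qquad\text{for $r\ge2$ and $k\ge Kr^2\log^6(2r)$},
\end{equation}
with absolute constants $c,K>0$. The revised version of \cite{YM} removes both
the factor $r$ in the denominator and the restriction on $k$. Our aim is a
simpler proof of \eqref{eq:Jo}. The stronger form costs only one more use of
the pigeonhole principle, so we prove that form.

\begin{theorem}\label{thm:main}
For some absolute constant $c>0$ and all integers $r,k\ge2$,
\[
 R_r(k)\le r^{rk}\exp\!\left(-c\frac{k}{\log^2(2r)}\right).
\]
In particular, \eqref{eq:Jo} holds.
\end{theorem}

We deduce this from a statement about unequal clique sizes. Given a vector
$\kk=(k_1,\dots,k_r)$ of positive integers, write $R(\kk)$ for the smallest
number of vertices that forces, for some $i$, a $K_{k_i}$ in colour $i$. For a
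vector $\av$ of nonnegative integers, set
\[
 |\av|=a_1+\dots+a_r,\qquad M(\av)=\frac{|\av|!}{a_1!\cdots a_r!}.
\]

\begin{theorem}\label{thm:offdiag}
For some absolute constant $c>0$, all $r\ge2$, and all vectors $\kk$ of $r$
positive integers with $k:=\max_ik_i\le2\min_ik_i$,
\[
 R(\kk)\le M(\kk)\exp\!\left(-c\frac{k}{\log^2(2r)}\right).
\]
\end{theorem}

The proof compares two estimates for the common neighbourhood of a
monochromatic clique. In a counterexample we choose a set $W$, with no
$K_{a_i}$ in colour $i$ for any $i$, so as to maximise
$|W|\binom{|\av|}{s}/M(\av)$ for a suitable $s$. Maximality bounds all such
common neighbourhoods in $W$ from above. For cliques with one vertex, this
nearly determines the degree of every vertex in every colour. A book lemma then
finds a clique whose common neighbourhood is almost as large as these degrees
predict, and this exceeds the upper bound.

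The argument is simpler than those of \cite{Jo,YM} in three places. First, both
papers depend on a correlation inequality proved with entire functions and
roots of unity of variable order. We use a product of linear factors, Markov's
inequality and a union bound. Second, our inequality loses only a
quasipolynomial factor in its threshold. We can therefore afford density
increments in multiples of one fixed unit, recorded by an integer counter. The
resulting book lemma has one error parameter and holds for cliques of every
size. It needs neither a varying density scale nor separate regimes with and
without increments. Third, the maximisation takes the place of the
regularisation, entropy estimates and induction in \cite{Jo}, and of the outer
iteration in \cite{YM}. The only Ramsey-theoretic input is the
Erd\H{o}s--Szekeres bound.

Much of the framework is inherited. Moment positivity, the encoding of
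neighbourhoods by centred vectors, and the alternative between extending a
clique and boosting a density come from \cite{BBCGHMST}, which builds on
\cite{CGMS}. Our polynomial is of the type introduced by Newman \cite{Newman}
to approximate $|x|$. Narang and Tang \cite{NT} used related rational
approximations to prove quasipolynomial bounds for Schrijver numbers, and
comparing a function at $z$ and $-z$ in one coordinate underlies the test
function in \cite{YM}. Obtaining regularity from an inductive Ramsey bound goes
back to Thomason \cite{Thomason} and Conlon \cite{Conlon}. Our maximisation is
a closed form of Jo's idea of applying the improved off-diagonal bound again
inside the common neighbourhood; see also \cite{GNNW}. Finally, the revised
version of \cite{YM}, which is the closest earlier work, already contains the
factorial cancellation and the word count used in Lemma~\ref{lem:extremal}, as
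well as the degree profiles and colour-dependent clique sizes used in
Section~\ref{sec:proof}.

\section{Multinomials and an extremal set}\label{sec:extremal}

We use natural logarithms, and all constants hidden by $O(\cdot)$ are absolute.
Let $[r]=\{1,\dots,r\}$, and let $\ee_i$ be the $i$th unit vector. The number
$M(\av)$ counts the words in which each letter $i\in[r]$ occurs $a_i$ times.
For every vector $\av$ of positive integers,
\begin{equation}\label{eq:ES}
 R(\av)\le M(a_1-1,\dots,a_r-1)\le M(\av)/r!.
\end{equation}
The first inequality is the Erd\H{o}s--Szekeres bound \cite{ES}. The second
follows by prefixing each word with a permutation of $[r]$.

\begin{lemma}\label{lem:extremal}
Let $r$, $\kk$ and $k$ be as in Theorem~\ref{thm:offdiag}, let $s$ be an
integer with $1\le s\le k/60$, and suppose that $R(\kk)>(9/10)^sM(\kk)$. Then
there are an $r$-coloured complete graph on a set $W$ and a vector $\av$ of
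positive integers such that, with $D=|\av|-s$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k\le D\le rk$ and $|W|\ge r^{rk/100}$.
\item If $T\subseteq W$ is a colour-$i$ clique of size $t\ge1$, then $t<a_i$,
and the number of vertices of $W$ joined to all of $T$ in colour $i$ is at most
\[
 \left(\frac{a_i-(t-1)/8}{D}\right)^{t}|W|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the complete graph on a set $V$ of size $R(\kk)-1$ so that no colour $i$
contains $K_{k_i}$. Every $k_i$ is at least $2$, so $|V|\ge R(\kk)/2$. Call
$(W,\av)$ \emph{admissible} if $\emptyset\ne W\subseteq V$ and, for every $i$,
we have $1\le a_i\le k_i$ and $W$ contains no $K_{a_i}$ in colour $i$. Choose
an admissible pair that maximises
\[
 \Phi(W,\av)=\frac{|W|}{M(\av)}\binom{|\av|}{s}.
\]
Comparison with the admissible pair $(V,\kk)$ gives
\[
 \frac12\left(\frac9{10}\right)^s<\frac{|V|}{M(\kk)}
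 \le\frac{|W|}{M(\av)}\cdot\frac{\binom{|\av|}s}{\binom{|\kk|}s}
 \le\frac{|W|}{M(\av)}\left(\frac{|\av|}{|\kk|}\right)^s.
\]
Now $|W|/M(\av)\le1/2$ by \eqref{eq:ES}, and $|\av|\le|\kk|$. Therefore
\begin{equation}\label{eq:near}
 |\av|>\tfrac9{10}|\kk|
 \qquad\text{and}\qquad
 |W|\ge4^{-s}M(\av)\ge r^{-rk/60}M(\av).
\end{equation}
As $3k/2\le|\kk|\le rk$ and $s\le k/60$, it follows that $4k/3\le D\le rk$.

Each index with $a_i\le k/4$ contributes at least $k/4$ to
$|\kk|-|\av|<rk/10$. So the number $q$ of indices with $a_i>k/4$ exceeds $r/2$,
whence $q\ge2$ and $q^2>r$. Counting words that begin with $\lceil k/4\rceil$
permutations of these $q$ letters, we get
$M(\av)\ge(q!)^{k/4}\ge q^{qk/8}\ge r^{rk/32}$. With \eqref{eq:near}, this
proves (a).

In (b), admissibility gives $t<a_i$. Let $P$ be the set of vertices to be
counted. If $P$ is nonempty, then $(P,\av-t\ee_i)$ is admissible. Since
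$\Phi(W,\av)=|W|\,a_1!\cdots a_r!/(s!\,D!)$, maximality gives
\[
 \frac{|P|}{|W|}\le\prod_{j=0}^{t-1}\frac{a_i-j}{D-j}
 \le\prod_{j=0}^{t-1}\frac{a_i-j/4}{D}
 \le\left(\frac{a_i-(t-1)/8}{D}\right)^t.
\]
The second inequality holds factor by factor because $a_i\le k\le3D/4$, and the
third is the AM--GM inequality.
\end{proof}

\section{The book lemma}\label{sec:books}

We begin with a variant of the geometric lemma of \cite{BBCGHMST}. What matters
is that $\log Q$ is only polylogarithmic in $\Lambda$.

\begin{lemma}\label{lem:correlation}
There is an absolute constant $C_0>0$ with the following property. Let $r\ge2$
and $\Lambda\ge2$, and put $Q=\exp(C_0r\log(2r)\log^2\Lambda)$. Let
$v_1,\dots,v_r$ be maps from a finite nonempty set $U$ to Euclidean spaces, and
write $Z_i(x,y)=\langle v_i(x),v_i(y)\rangle$. Then some $x\in U$ satisfies one
of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
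\item At least $|U|/Q$ elements $y\in U$ have $Z_i(x,y)\ge-1$ for all
$i\in[r]$.
\item For some $i\in[r]$ and some integer $n\ge1$, at least $|U|/Q^n$ elements
$y\in U$ have $Z_i(x,y)\ge n\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ be independent uniform elements of $U$, and write $Z_i=Z_i(x,y)$.
Every monomial in $Z_1,\dots,Z_r$ has nonnegative expectation, since
\begin{equation}\label{eq:moments}
 \E\prod_iZ_i^{d_i}
 =\Bigl\|\E\bigotimes_iv_i(x)^{\otimes d_i}\Bigr\|^2.
\end{equation}
Choose an integer $J\ge0$ such that $|Z_i|\le2^J$ always holds for every $i$.
Put $m=\lceil\log(2r)\rceil$ and
\[
 f(z)=\prod_{j=0}^J\left(1+\frac z{2^j}\right)^{2m}.
\]
This polynomial is nonnegative on the real line, has nonnegative coefficients,
and satisfies $f(0)=1$. If $1\le z\le2^J$, then $1\le z/2^j\le2$ for some
$0\le j\le J$, and for this $j$ we have $|1-z/2^j|\le(1+z/2^j)/3$. No other
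factor is larger at $-z$ than at $z$. Hence
\begin{equation}\label{eq:reflect}
 f(z)\ge9^mf(-z)\ge2rf(-z)\qquad(1\le z\le2^J).
\end{equation}

Let $w=f(Z_1)\cdots f(Z_r)$, and let $w_i$ be the same product with $Z_i$
replaced by $-Z_i$. As polynomials in $Z_1,\dots,Z_r$, both $w-1$ and $w-w_i$
have nonnegative coefficients. So \eqref{eq:moments} gives $\E w\ge1$ and
$\E w_i\le\E w$. Also $w_i\ge0$ always, and $w_i\ge2rw$ when $Z_i<-1$, by
\eqref{eq:reflect}. Thus $\E[w\one_{\{Z_i<-1\}}]\le\E w/(2r)$. Summing over
$i$, we find that the event $G=\{\min_iZ_i\ge-1\}$ satisfies
\begin{equation}\label{eq:good}
 \E[w\one_G]\ge\tfrac12\E w\ge\tfrac12.
\end{equation}

Set $F=\prod_{j=0}^\infty(1+\Lambda/2^j)^{2mr}$. Splitting this product
according to whether $2^j\le\Lambda$ gives
\[
 \log F\le2mr\bigl((1+\log_2\Lambda)\log(1+\Lambda)+2\bigr)
 =O\bigl(r\log(2r)\log^2\Lambda\bigr),
\]
so we may choose $C_0$ to ensure that $Q\ge8rF^2$. Let $n\ge0$ be an integer.
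If $G$ holds and $\max_iZ_i<(n+1)\Lambda$, then every $|Z_i|$ is at most
$(n+1)\Lambda$. In that case $w\le F^{n+1}$, because $1+(n+1)z\le(1+z)^{n+1}$
for $z\ge0$.

If no $x$ satisfies (i) or (ii), then $\Prob(G)<1/Q$ and
$\Prob(\max_iZ_i\ge n\Lambda)<r/Q^n$ for all $n\ge1$. Partitioning $G$ by the
least $n\ge0$ with $\max_iZ_i<(n+1)\Lambda$, we obtain
\[
 \E[w\one_G]\le\frac FQ+\sum_{n\ge1}\frac{rF^{n+1}}{Q^n}
 \le\frac1{16}+\sum_{n\ge1}8^{-n}<\frac12,
\]
contrary to \eqref{eq:good}.
\end{proof}

We state the book lemma for arbitrary sets $A_i(x)$. When these are the
colour-$i$ neighbourhoods, the clique $T$ and the intersection below form a
monochromatic book.

\begin{theorem}\label{thm:book}
There is an absolute constant $C>0$ with the following property. Let $r\ge2$
and $0<\delta\le1/(2r)$, let $t_1,\dots,t_r$ be positive integers, and let
$p_1,\dots,p_r\in[2\delta,1]$. Let $X$ be the vertex set of an $r$-coloured
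complete graph with
\begin{equation}\label{eq:budget}
 \log|X|\ge Cr\log^3(1/\delta)\sum_it_i.
\end{equation}
Let $Y$ be a finite nonempty set, and suppose that for all $x\in X$ and
$i\in[r]$ we are given $A_i(x)\subseteq Y$ with $|A_i(x)|\ge p_i|Y|$. Then, for
some $i$, there is a colour-$i$ clique $T\subseteq X$ of size $t_i$ with
\[
 \Bigl|\bigcap_{x\in T}A_i(x)\Bigr|\ge(p_i-2\delta)^{t_i}|Y|.
\]
\end{theorem}

\begin{proof}
Put $\Lambda=\delta^{-3}$ and $\alpha_i=\delta/t_i$. Take $Q$ from
Lemma~\ref{lem:correlation} and put $L=2rQ$. Since
$\log L=O(r\log^3(1/\delta))$, we may choose $C$ so that \eqref{eq:budget}
implies $|X|\ge L^{2\sum_it_i}$.

A \emph{state} consists of a set $U\subseteq X$ and, for each $i$, a colour-$i$
clique $T_i\subseteq X$ with $|T_i|\le t_i$, a set $Y_i\subseteq Y$ and an
integer $b_i\ge0$. Writing
\[
 n_i=|T_i|+b_i,\qquad \rho_i=p_i+(\Lambda b_i-|T_i|)\alpha_i,
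\]
we require the following for every $i$:
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=*]
\item each $x\in T_i$ is joined in colour $i$ to all of $U$, and satisfies
$Y_i\subseteq A_i(x)$;
\item $|A_i(y)\cap Y_i|\ge\rho_i|Y_i|$ for every $y\in U$;
\item $|Y_i|\ge(p_i-\delta)^{n_i}|Y|$;
\item $|U|\ge L^{-(n_1+\dots+n_r)}|X|$.
\end{enumerate}
One state is given by $U=X$, $T_i=\emptyset$, $Y_i=Y$ and $b_i=0$. In any state
the sets $U$ and $Y_i$ are nonempty, by (S4) and (S3). So (S2) gives
$1\ge\rho_i\ge p_i-\delta+\Lambda b_i\alpha_i$, and hence
\begin{equation}\label{eq:boosts}
 \rho_i\ge p_i-\delta\ge\delta
 \qquad\text{and}\qquad
 b_i\le\frac1{\Lambda\alpha_i}=\delta^2t_i.
\end{equation}
We may therefore fix a state with $\sum_in_i$ as large as possible.

Suppose that $|T_i|<t_i$ for all $i$. Then $n_i<2t_i$ for all $i$, so
$|U|\ge L$ by (S4). For each $y\in U$ and $i\in[r]$, use (S2) to choose
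$S_i(y)\subseteq A_i(y)\cap Y_i$ of size exactly $\lceil\rho_i|Y_i|\rceil$.
Write this size as $\sigma_i|Y_i|$, so that $\sigma_i\ge\rho_i$, and define
\[
 v_i(y)=\frac{\one_{S_i(y)}-\sigma_i\one_{Y_i}}{\sqrt{\alpha_i\sigma_i|Y_i|}}
 \in\mathbb R^{Y_i}.
\]
Expanding $Z_i(x,y)=\langle v_i(x),v_i(y)\rangle$ shows that, for $x,y\in U$,
\begin{equation}\label{eq:density}
 \frac{|A_i(y)\cap S_i(x)|}{|S_i(x)|}
 \ge\frac{|S_i(y)\cap S_i(x)|}{|S_i(x)|}
 =\sigma_i+\alpha_iZ_i(x,y)\ge\rho_i+\alpha_iZ_i(x,y).
\end{equation}
Let $x$ be given by Lemma~\ref{lem:correlation}. We change the state as
follows.

In case (i), at least $|U|/Q-1\ge|U|/(2Q)$ vertices $y\ne x$ have
$Z_j(x,y)\ge-1$ for all $j$. At least $|U|/L$ of them are joined to $x$ in a
single colour $i$. Replace $U$ by the set of these vertices, replace $Y_i$ by
$S_i(x)$, and add $x$ to $T_i$. This lowers $\rho_i$ by $\alpha_i$ and raises
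$n_i$ by $1$.

In case (ii), replace $U$ by $\{y\in U:Z_i(x,y)\ge n\Lambda\}$, which has size
at least $|U|/L^n$. Replace $Y_i$ by $S_i(x)$, and add $n$ to $b_i$. This
raises $\rho_i$ by $n\Lambda\alpha_i$ and $n_i$ by $n$.

In both cases (S1) and (S4) hold by construction. For the colour $i$, condition
(S2) follows from \eqref{eq:density}, and (S3) from
$|S_i(x)|\ge(p_i-\delta)|Y_i|$. For the other colours, (S2) and (S3) survive
because $U$ has only shrunk. We have found a state with larger $\sum_in_i$,
which is impossible.

So $|T_i|=t_i$ for some $i$. Since
$\delta^{\delta^2}\ge1-\delta^2\log(1/\delta)\ge1-\delta$, condition (S3) and
\eqref{eq:boosts} give
\[
 \frac{|Y_i|}{|Y|}\ge(p_i-\delta)^{t_i}\delta^{\delta^2t_i}
 \ge\bigl((p_i-\delta)(1-\delta)\bigr)^{t_i}\ge(p_i-2\delta)^{t_i}.
\]
By (S1), we may take $T=T_i$.
\end{proof}

\section{Proof of the Ramsey bounds}\label{sec:proof}

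\begin{proof}[Proof of Theorem~\ref{thm:offdiag}]
Let $\eps\le10^{-3}$ be a small positive absolute constant, and put
\[
 c=\frac\eps{20},\qquad \ell=\log(2r),\qquad
 h=\left\lfloor\frac{\eps k}{r\ell^2}\right\rfloor,\qquad s=rh.
\]
If $h=0$, then $ck/\ell^2<r/20\le\log(r!)$, and \eqref{eq:ES} gives the result.
Otherwise $k\ge1000$ and $\eps k/(2\ell^2)\le s\le\eps k/\ell^2\le k/60$, so it
is enough to show that $R(\kk)\le(9/10)^sM(\kk)$. Assume not, and take $W$,
$\av$ and $D$ from Lemma~\ref{lem:extremal}. Part (a) gives $|W|>rk\ge D$.

For $v\in W$, let $N_i(v)$ be the set of its colour-$i$ neighbours in $W$, and
let $u_i(v)$ be the least positive integer $u$ such that
\[
 |N_i(v)|\ge\frac{a_i-uh}{D}\,|W|.
\]
Then $|N_i(v)|\le\bigl(a_i-(u_i(v)-1)h\bigr)|W|/D$. This follows from
minimality if $u_i(v)>1$, and from Lemma~\ref{lem:extremal}(b) with $t=1$ if
$u_i(v)=1$. Summing over $i$ and using $|\av|=D+rh$, we get
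\[
 |W|-1\le\Bigl(D+2rh-h\sum_iu_i(v)\Bigr)\frac{|W|}D.
\]
As $D/|W|<1$, this forces $\sum_iu_i(v)\le2r$. Only $\binom{2r}r\le4^r$ vectors
of $r$ positive integers have sum at most $2r$. Hence the vector
$(u_i(v))_{i\in[r]}$ takes a single value $(u_1,\dots,u_r)$ on some set
$X\subseteq W$ with
\begin{equation}\label{eq:X}
 |X|\ge4^{-r}|W|\ge r^{rk/200}\ge\exp(rk\ell/400).
\end{equation}

We apply Theorem~\ref{thm:book} to this $X$, with
\[
 Y=W,\qquad \delta=h/D,\qquad t_i=26u_ih.
\]
If $t_i<a_i$, take $A_i(x)=N_i(x)$ and $p_i=(a_i-u_ih)/D$, which lies in
$[2\delta,1]$. Otherwise take $A_i(x)=W$ and $p_i=1$. Since $k\le D\le rk$, we
have $\eps/(2r^2\ell^2)\le\delta\le1/(2r)$, and so
$\log(1/\delta)\le5\ell\log(1/\eps)$. Also
$\sum_it_i\le52s\le52\eps k/\ell^2$. The right-hand side of \eqref{eq:budget}
is therefore
\[
 O\bigl(\eps\log^3(1/\eps)\,rk\ell\bigr),
\]
and \eqref{eq:X} shows that \eqref{eq:budget} holds once $\eps$ is small
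enough.

We obtain a colour $i$ and a colour-$i$ clique $T\subseteq W$ of size $t_i$. By
Lemma~\ref{lem:extremal}(b) we have $t_i<a_i$, so the sets $A_i(x)$ are the
colour-$i$ neighbourhoods. The number of vertices of $W$ joined to all of $T$
in colour $i$ is thus at least
\[
 (p_i-2\delta)^{t_i}|W|
 \ge\left(\frac{a_i-3u_ih}{D}\right)^{t_i}|W|
 >\left(\frac{a_i-(t_i-1)/8}{D}\right)^{t_i}|W|,
\]
because $24u_ih<t_i-1<a_i$. This contradicts Lemma~\ref{lem:extremal}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kk=(k,\dots,k)$ in Theorem~\ref{thm:offdiag}. There are only $r^{rk}$
words of length $rk$ over $[r]$, so $M(\kk)\le r^{rk}$.
\end{proof}

Jo's off-diagonal theorem follows as well.

\begin{corollary}\label{cor:offdiag}
With $c$ as in Theorem~\ref{thm:offdiag}, every vector $\kk$ of $r\ge2$
positive integers satisfies
\[
 R(\kk)\le M(\kk)\exp\!\left(-c\frac{\psi(\kk)}{\log^2(2r)}\right),
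 \qquad\text{where}\quad
 \psi(\kk)=\max\bigl\{0,\ 2\min_ik_i-\max_ik_i\bigr\}.
\]
\end{corollary}

\begin{proof}
If $\psi(\kk)=0$, use \eqref{eq:ES}. Otherwise Theorem~\ref{thm:offdiag}
applies, and $\psi(\kk)\le\max_ik_i$.
\end{proof}

Since $M(\kk)\le|\kk|^{|\kk|}/\prod_ik_i^{k_i}$, this implies
\cite[Theorem~1.2]{Jo}, with a saving larger by a factor $r$ and with no
additive error in the exponent.

\section*{AI Usage Disclosure}

This note was written by Claude, an AI model made by Anthropic. It has not been
refereed or formally verified.

\end{document}
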